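\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\IG}{IG}
\newcommand{\R}{\mathbb{R}}
\newcommand{\LG}{\mathcal{L}_G}

\title{Short proofs for Wishart distributions on covariance graph models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Khare and Rajaratnam [\textit{Ann. Statist.} \textbf{39} (2011) 514--555] introduced a conjugate family for Gaussian covariance graph models, defined through the factorization $\Sigma=LDL^\top$ with $L$ sparse. Their three theorems give a condition for integrability, the full conditionals of a block Gibbs sampler, and a decomposition into independent parts for homogeneous graphs. We prove these results from two elementary identities, one for a row of $L$ and one for a column. First, the row identity gives the integrability theorem, with an explicit bound. Second, the column identity gives the full conditionals by a single expansion of a trace. It also shows that a term is missing from the published conditional mean, and we supply that term. Third, for homogeneous graphs the inequality used for integrability can be replaced by an equality, which gives the independence theorem and the normalizing constant together. A direct proof that the sampler converges is included. The first two results hold for every graph and every ordering of its vertices.
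\end{abstract}

\section{Introduction}

A covariance graph model \cite{CW} consists of the centered Gaussian laws whose covariance matrix $\Sigma$ vanishes at the nonedges of a graph $G$. When the zeros are placed in $\Sigma^{-1}$ instead, conjugate priors are provided by Dawid and Lauritzen \cite{DL} and by Letac and Massam \cite{LM}. For zeros in $\Sigma$, Silva and Ghahramani \cite{SG} proposed a prior with one shape parameter. Khare and Rajaratnam \cite{KR} then constructed, for decomposable $G$, a family with one shape parameter for each vertex. The difficulty in studying this family is that the constraints are imposed on the Cholesky factor $L$ of $\Sigma$, while the density is a function of $L^{-1}$.

The theory in \cite{KR} rests on three theorems. The aim of this paper is to give simpler proofs of all three. We keep their numbering, and we use no result of \cite{KR} in the proofs.

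Theorem 1 says that the density is integrable when each shape parameter is large enough. The original proof expands $L^{-1}$ as a sum over paths, inverts a polynomial change of variables by induction over the entries, removes the dependent entries with Schur complements, and ends with multivariate $t$ integrals. We integrate one row of $L$ at a time, starting from the last. Each step is then a \emph{linear} substitution of determinant one (Lemma \ref{row}), and a bound by the least eigenvalue finishes the proof.

Theorem 2 identifies the conditional law of a column of $L$. The original proof computes first and second derivatives of a triple sum and tracks which entries of $L^{-1}$ depend on which entries of $L$. We use a rank-one identity (Lemma \ref{col}) and expand one trace. The conditional mean printed in \cite{KR} is incorrect in general, already for the triangle, so this theorem is proved with that formula corrected. Normality, the covariance matrix and the inverse-gamma conditionals are as stated there.

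Theorem 3 decomposes $\Sigma$ into independent normal--inverse-gamma pairs when $G$ is homogeneous. The original proof passes to the cone of covariance matrices and runs two recursions over the Hasse tree, one for a trace and one for a Jacobian. Neither is needed, because the independent regression coefficients are exactly the variables that already appear in Lemma \ref{row}.

Several ingredients are due to others. The idea of using the entries of $L^{-1}$ along the edges as coordinates, with unit Jacobian, is from \cite{KR}, as is the observation that the exponent is quadratic in each column of $L$. The closest short argument that we know is that of Ben-David, Li, Massam and Rajaratnam \cite{BLMR}, who factor the DAG--Wishart density by completing a square at each vertex. Our proof of Theorem 3 ends with that calculation. In their model the sparse triangular matrix is a factor of $\Sigma^{-1}$, so the difficulty described above does not arise. Lemma \ref{col} is a case of the Sherman--Morrison formula \cite{SM}; for related updates of a column of $\Sigma$ itself, see Wang \cite{W}. The facts on sparsity patterns that we need are known \cite{PPS,KR12}, and we include their proofs.

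Section \ref{prelim} sets up the notation and proves the two identities. Sections \ref{wishart}, \ref{sampling} and \ref{homog} treat integrability, the Gibbs sampler and homogeneous graphs. Section \ref{examples} works out two examples on three vertices.

\section{Preliminaries}\label{prelim}

\subsection{Graphs and the Cholesky space}

Let $G$ be an undirected graph on $\{1,\dots,m\}$, and write $i\sim j$ for adjacency. Put
\[
N_i=\{j<i: j\sim i\},\qquad p_i=|N_i|,\qquad C_j=\{i>j: i\sim j\}.
\]
The set $N_i$ is the $\mathcal N^\prec(i)$ of \cite{KR}. Let $\LG$ be the set of lower-triangular matrices $L$ with unit diagonal such that $L_{ij}=0$ whenever $i>j$ and $i\not\sim j$. Let $\Theta_G$ be the set of pairs $(L,D)$ with $L\in\LG$ and $D=\operatorname{diag}(D_1,\dots,D_m)$, $D_i>0$. The symbols $dL$ and $dD$ denote Lebesgue measure on the free entries.

Throughout,
\[
\Sigma=LDL^\top,\qquad T=L^{-1},\qquad t_i=\text{the $i$th row of }T,\qquad b_i=-(T_{ij})_{j\in N_i}\in\R^{p_i}.
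\]
We regard $b_i$ as a column vector. Submatrices are indicated by sets in the subscript, and $e_i$ is the $i$th standard basis vector. Empty determinants equal one, and integration over $\R^0$ is evaluation.

\subsection{Rows and columns of the Cholesky factor}

Row $i$ of the equation $LT=I$ reads
\begin{equation}\label{rec}
t_i=e_i^\top-\sum_{j\in N_i}L_{ij}t_j.
\end{equation}
By induction, $t_i$ depends only on the first $i$ rows of $L$.

\begin{lemma}[Rows]\label{row}
For any nonnegative Borel functions $f_i$ on $\R^{p_i}$,
\[
\int_{\LG}\prod_{i=1}^m f_i(b_i)\,dL=\prod_{i=1}^m\int_{\R^{p_i}}f_i(b)\,db.
\]
\end{lemma}

\begin{proof}
Let $\ell_i=(L_{ij})_{j\in N_i}$. Restricting \eqref{rec} to the columns in $N_i$ gives
\[
b_i=(T_{N_iN_i})^\top\ell_i.
\]
The matrix $T_{N_iN_i}$ is triangular with unit diagonal, and it depends only on $\ell_1,\dots,\ell_{i-1}$. With these held fixed, $b_1,\dots,b_{i-1}$ are constant and $\int f_i(b_i)\,d\ell_i=\int f_i(b)\,db$. By Tonelli's theorem we may integrate over $\ell_m,\ell_{m-1},\dots,\ell_1$ in this order.
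\end{proof}

\begin{lemma}[Columns]\label{col}
Fix $v$, and write $L=L_0+xe_v^\top$, where $x\in\R^m$ is supported on $C_v$ and the $v$th column of $L_0$ is $e_v$. Let $T_0=L_0^{-1}$. Then $t_v$ does not depend on $x$, and
\[
T=T_0(I-xt_v).
\]
\end{lemma}

\begin{proof}
The first $v$ rows of $L$ and $L_0$ agree, so $t_v=e_v^\top T_0$ and $LT_0=I+xt_v$. Since $t_v$ is supported on $\{1,\dots,v\}$, we have $t_vx=0$. Hence $(I+xt_v)(I-xt_v)=I$.
\end{proof}

\subsection{The normal--inverse-gamma integral}

The law $\IG(a,s)$ has density proportional to $y^{-a-1}e^{-s/y}$ on $(0,\infty)$. Let $A$ be a positive definite $p\times p$ matrix, let $\beta\in\R^p$, $r>0$ and $\alpha\in\R$, and consider
\begin{equation}\label{nig}
g(b,y)=y^{-\alpha/2}\exp\Bigl\{-\frac{r+(b-\beta)^\top A(b-\beta)}{2y}\Bigr\},\qquad b\in\R^p,\ y>0.
\end{equation}
Put $a=(\alpha-p)/2-1$. Integrating over $b$ leaves $(2\pi)^{p/2}|A|^{-1/2}y^{-a-1}e^{-r/(2y)}$. Thus $g$ is integrable if and only if $a>0$, and then
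\begin{equation}\label{mass}
\iint g(b,y)\,db\,dy=(2\pi)^{p/2}|A|^{-1/2}\,\Gamma(a)\,(2/r)^a.
\end{equation}
Under the normalized density, $y\sim\IG(a,r/2)$ and $b\mid y\sim\mathcal N(\beta,yA^{-1})$.

\subsection{Homogeneous graphs}

Let $\cl(i)=\{i\}\cup\{j:j\sim i\}$. The graph $G$ is \emph{homogeneous} if, for every edge $i\sim j$, one of $\cl(i)$ and $\cl(j)$ contains the other. In a \emph{Hasse ordering}, $\cl(j)\subsetneq\cl(i)$ implies $j<i$. The scheme of \cite{KR}, which assigns decreasing labels from the root of the Hasse tree, is such an ordering. For a homogeneous graph in a Hasse ordering, the two definitions give
\begin{equation}\label{nest}
j\in N_i\quad\Longrightarrow\quad\cl(j)\subseteq\cl(i).
\end{equation}

\begin{lemma}\label{inv}
If \eqref{nest} holds, then $L^{-1}\in\LG$ for every $L\in\LG$.
\end{lemma}

\begin{proof}
By \eqref{nest}, $N_j\cup\{j\}\subseteq N_i$ whenever $j\in N_i$. Induction on $i$ in \eqref{rec} now shows that $t_i$ is supported on $N_i\cup\{i\}$.
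\end{proof}

\section{The covariance Wishart family}\label{wishart}

Let $U$ be positive definite and let $\alpha\in\R^m$. The kernel introduced in \cite{KR} is
\begin{equation}\label{kernel}
\widetilde\pi_{U,\alpha}(L,D)=e^{-\tr(\Sigma^{-1}U)/2}\prod_{i=1}^mD_i^{-\alpha_i/2}
=\prod_{i=1}^mD_i^{-\alpha_i/2}e^{-q_i/(2D_i)},\qquad q_i=t_iUt_i^\top,
\end{equation}
where the second form comes from $\Sigma^{-1}=T^\top D^{-1}T$. Write
\[
z_G(U,\alpha)=\int_{\Theta_G}\widetilde\pi_{U,\alpha}\,dL\,dD,\qquad a_i=\frac{\alpha_i-p_i}{2}-1.
\]
When $z_G(U,\alpha)$ is finite, the normalized law is denoted by $\pi_{U,\alpha}$.

\begin{theorem}\label{thm1}
Let $G$ be any graph, in any ordering. If $\alpha_i>p_i+2$ for all $i$, then $z_G(U,\alpha)<\infty$. More precisely, if $\lambda$ is the least eigenvalue of $U$, then
\[
z_G(U,\alpha)\le\prod_{i=1}^m\pi^{p_i/2}\,\Gamma(a_i)\,(2/\lambda)^{\alpha_i/2-1}.
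\]
\end{theorem}

\begin{proof}
The row $t_i$ contains the diagonal entry $1$ and the entries of $-b_i$. Therefore $q_i\ge\lambda(1+\|b_i\|^2)$. Insert this in \eqref{kernel} and apply Lemma \ref{row} for each fixed $D$ to get
\[
z_G(U,\alpha)\le\prod_{i=1}^m\int_0^\infty\!\!\int_{\R^{p_i}}y^{-\alpha_i/2}e^{-\lambda(1+\|b\|^2)/(2y)}\,db\,dy.
\]
Each factor is given by \eqref{mass} with $A=\lambda I$ and $r=\lambda$.
\end{proof}

\subsection{The induced law on covariance matrices}\label{induced}

We write $\pi^{P_G}_{U,\alpha}$ for the law of $\Sigma=LDL^\top$ when $(L,D)\sim\pi_{U,\alpha}$. Our proofs do not need its density. For completeness we check that it is the one displayed in \cite{KR}.

Let $P_G$ be the cone of positive definite matrices with zeros at the nonedges. Suppose that the ordering is \emph{perfect}, meaning that every $C_j$ is a clique. This is the decomposable setting of \cite{KR}, and it is implied by \eqref{nest}. For the modified Cholesky decomposition of any positive definite matrix,
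\[
\Sigma_{ij}=L_{ij}D_j+\sum_{k<j}L_{ik}L_{jk}D_k\qquad(i\ge j).
\]
If $i>j$, $i\not\sim j$, and the first $j-1$ columns of $L$ have the pattern of $G$, then the sum vanishes, since no $C_k$ contains both $i$ and $j$. By induction on $j$, $\Sigma\in P_G$ if and only if $L\in\LG$. Listing the free entries column by column, the same formula shows that the Jacobian matrix of $(L,D)\mapsto\Sigma$ is triangular, with determinant $\prod_jD_j^{|C_j|}$. So $\pi^{P_G}_{U,\alpha}$ has density proportional to
\[
e^{-\tr(\Sigma^{-1}U)/2}\prod_jD_j^{-\alpha_j/2-|C_j|},\qquad\Sigma\in P_G.
\]

\section{Sampling from the posterior}\label{sampling}

Given independent observations $Y_1,\dots,Y_n$ from $\mathcal N(0,\Sigma)$, multiplication by the likelihood changes $U$ to $U+\sum_kY_kY_k^\top$ and each $\alpha_i$ to $\alpha_i+n$. It is therefore enough to study a general $\pi_{U,\alpha}$. In this section $G$ and its ordering are arbitrary, and $z_G(U,\alpha)<\infty$.

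\subsection{The full conditionals}

\begin{theorem}\label{thm2}
Let $(L,D)\sim\pi_{U,\alpha}$.
\begin{enumerate}
\item Fix $v$ with $C=C_v$ nonempty. With $L_0$ as in Lemma \ref{col}, put
\[
\Omega^0=(L_0DL_0^\top)^{-1},\qquad\mu=Ut_v^\top/q_v.
\]
Given $D$ and the other columns of $L$,
\begin{equation}\label{cond}
(L_{uv})_{u\in C}\sim\mathcal N\Bigl((\Omega^0_{CC})^{-1}(\Omega^0\mu)_C,\ (q_v\Omega^0_{CC})^{-1}\Bigr).
\end{equation}
\item Given $L$, the $D_i$ are independent, and $D_i\sim\IG(\alpha_i/2-1,\,q_i/2)$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma \ref{col}, $\Sigma^{-1}=(I-xt_v)^\top\Omega^0(I-xt_v)$, and none of $\Omega^0$, $t_v$, $q_v$ and $\mu$ depends on $x$. Hence
\[
\tr(\Sigma^{-1}U)=\tr(\Omega^0U)-2q_v\,x^\top\Omega^0\mu+q_v\,x^\top\Omega^0x.
\]
Since $x$ is supported on $C$, this is the exponent of the normal law \eqref{cond}. Part 2 is read from the second form of \eqref{kernel}.
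\end{proof}

\begin{remark}
We compare \eqref{cond} with the statement in \cite{KR}. Let $\Omega=\Sigma^{-1}$, and let $Z$ be the set of $w$ for which $T_{vw}$ vanishes identically on $\LG$. It contains every $w>v$. By Lemma \ref{col}, the columns of $T$ and $T_0$ indexed by $Z$ agree, so $\Omega^0_{ZZ}=\Omega_{ZZ}$. The covariance in \eqref{cond} is thus $(q_v\Omega_{CC})^{-1}$, as in \cite{KR}. Also $\Omega^0_{uv}=0$ for $u>v$, because $T_0e_v=e_v$. The mean in \eqref{cond} therefore equals
\begin{equation}\label{split}
\Bigl[\mu_C+(\Omega_{CC})^{-1}\sum_{w\in Z\setminus C}\Omega_{Cw}\mu_w\Bigr]
+(\Omega_{CC})^{-1}\sum_{w<v,\ w\notin Z}\Omega^0_{Cw}\mu_w.
\end{equation}
The mean printed in \cite{KR} is the bracket alone. The derivation there discards the products that depend on column $v$, although these may have a nonzero constant term. Section \ref{triangle} shows that the last sum in \eqref{split} cannot be omitted.
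\end{remark}

\subsection{Convergence of the sampler}

One sweep of the block Gibbs sampler updates the columns of $L$ in turn, and then $D$, using Theorem \ref{thm2}. Its convergence follows from general theory \cite{T}. We give instead a classical overlap argument of Doeblin's type, which needs no estimates of the conditional means or variances.

\begin{prop}
From every starting point, the law of the sampler converges to $\pi_{U,\alpha}$ in total variation.
\end{prop}

\begin{proof}
Write $\pi$ for the density of $\pi_{U,\alpha}$. A sweep $K$ preserves $\pi$. It updates each coordinate once, so it has a transition density $k$, which is a product of the densities in Theorem \ref{thm2}. Thus $k$ is positive and continuous on $\Theta_G\times\Theta_G$.

After one sweep the chain has a density $f$. Since $K$ is an $L^1$ contraction and $\pi>0$, an approximation of $f$ allows us to assume $f\le M\pi$ for some $M\ge1$. Then $h_n=fK^n-\pi$ has integral zero and satisfies $|h_n|\le M\pi$. The norms $\|h_n\|_1$ decrease to a limit, say $4c$.

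Suppose that $c>0$. Choose a compact set $B$ of positive volume outside which $M\pi$ has mass at most $c$, and let $\delta>0$ be the minimum of $k$ on $B\times B$. The positive and negative parts $h_n^\pm$ each have mass at least $c$ on $B$. So both $h_n^+K$ and $h_n^-K$ are at least $\delta c$ on $B$, and
\[
\|h_{n+1}\|_1=\|h_n\|_1-2\int\min(h_n^+K,h_n^-K)\le\|h_n\|_1-2\delta c\operatorname{vol}(B)
\]
for every $n$. This is impossible, so $c=0$.
\end{proof}

\section{Homogeneous graphs: Independence and closed forms}\label{homog}

Following \cite{KR}, for a symmetric matrix $U$ write $U^{\prec i}=U_{N_iN_i}$ and $U^\prec_{\cdot i}=(U_{ji})_{j\in N_i}$. Put
\[
\beta_i=(U^{\prec i})^{-1}U^\prec_{\cdot i},\qquad r_i=U_{ii}-(U^\prec_{\cdot i})^\top\beta_i>0.
\]

\begin{theorem}\label{thm3}
Let $G$ be homogeneous and in a Hasse ordering. More generally, let $G$ be any ordered graph for which $\LG$ is closed under inversion. Then $z_G(U,\alpha)<\infty$ if and only if $\alpha_i>p_i+2$ for all $i$, and in that case
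\begin{equation}\label{z}
z_G(U,\alpha)=\prod_{i=1}^m2^{\alpha_i/2-1}\pi^{p_i/2}\,\Gamma(a_i)\,|U^{\prec i}|^{-1/2}\,r_i^{-a_i}.
\end{equation}
If $\Sigma\sim\pi^{P_G}_{U,\alpha}$, the pairs $\bigl(D_i,(\Sigma^{\prec i})^{-1}\Sigma^\prec_{\cdot i}\bigr)$, $1\le i\le m$, are mutually independent, with
\[
D_i\sim\IG(a_i,r_i/2),\qquad
(\Sigma^{\prec i})^{-1}\Sigma^\prec_{\cdot i}\mid D_i\sim\mathcal N\bigl(\beta_i,\,D_i(U^{\prec i})^{-1}\bigr).
\]
\end{theorem}

\begin{proof}
By Lemma \ref{inv}, or by hypothesis, the row $t_i$ consists of the diagonal entry $1$, the entries of $-b_i$, and zeros. The matrix $T\Sigma=DL^\top$ is upper triangular, so its entries $(i,j)$ with $j\in N_i$ vanish. This says that $\Sigma^\prec_{\cdot i}-\Sigma^{\prec i}b_i=0$, that is,
\[
b_i=(\Sigma^{\prec i})^{-1}\Sigma^\prec_{\cdot i}.
\]
The form of $t_i$ also gives
\[
q_i=U_{ii}-2b_i^\top U^\prec_{\cdot i}+b_i^\top U^{\prec i}b_i=r_i+(b_i-\beta_i)^\top U^{\prec i}(b_i-\beta_i).
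\]
Thus $\widetilde\pi_{U,\alpha}=\prod_ig_i(b_i,D_i)$, where $g_i$ is \eqref{nig} with parameters $U^{\prec i},\beta_i,r_i,\alpha_i$. For Borel sets $E_i\subseteq\R^{p_i}\times(0,\infty)$, Lemma \ref{row}, applied for each fixed $D$, yields
\[
\int_{\Theta_G}\widetilde\pi_{U,\alpha}\prod_{i=1}^m1_{E_i}(b_i,D_i)\,dL\,dD=\prod_{i=1}^m\iint_{E_i}g_i(b,y)\,db\,dy.
\]
Taking each $E_i$ to be the whole space gives the criterion for finiteness and, by \eqref{mass}, formula \eqref{z}. Dividing by $z_G(U,\alpha)$ shows that the pairs $(b_i,D_i)$ are independent, with densities proportional to the $g_i$.
\end{proof}

The hypothesis covers every ordering in the class $S_H$ of \cite{KR}, since closure under inversion is part of the definition of that class. The strong hyper-Markov property is an immediate consequence.

\begin{cor}
Under the law in Theorem \ref{thm3}, $D_i$ is independent of $(\Sigma_{jk})_{j,k<i}$.
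\end{cor}

\begin{proof}
The pairs $(b_j,D_j)$ with $j<i$ determine the leading blocks of order $i-1$ of $T$ and $D$, and hence that of $\Sigma=T^{-1}D(T^{-1})^\top$.
\end{proof}

\section{Examples}\label{examples}

\subsection{The triangle}\label{triangle}

Let $G$ be complete on three vertices, and take $U=I$. Write $L_{21}=s$, $L_{31}=w$ and $L_{32}=x$. By \eqref{rec},
\[
t_2=(-s,\,1,\,0),\qquad t_3=(sx-w,\,-x,\,1).
\]
The variable $x$ enters \eqref{kernel} only through $q_3=(sx-w)^2+x^2+1$. Its conditional law is therefore
\[
\mathcal N\Bigl(\frac{sw}{1+s^2},\ \frac{D_3}{1+s^2}\Bigr),
\]
in agreement with \eqref{cond}. Here $v=2$ and $Z=C=\{3\}$, so the bracket in \eqref{split} is $\mu_3=0$. The published formula thus gives the wrong mean whenever $sw\ne0$.

\subsection{The path}

Let $G$ be the path $1-2-3$. This ordering is perfect but is not a Hasse ordering. Take $U=I$, $L_{21}=s$ and $L_{32}=x$, so that
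\[
q_1=1,\qquad q_2=1+s^2,\qquad q_3=1+x^2(1+s^2).
\]
The integral over $D$ is finite exactly when all $\alpha_i>2$. After the substitution $w=x\sqrt{1+s^2}$, what remains is a constant multiple of
\[
\int_\R(1+s^2)^{(1-\alpha_2)/2}\,ds\int_\R(1+w^2)^{1-\alpha_3/2}\,dw.
\]
Hence $z_G(I,\alpha)<\infty$ if and only if $\alpha_1>2$, $\alpha_2>2$ and $\alpha_3>3$. Theorem \ref{thm1} asks for $\alpha_2>3$, so its condition is not necessary for every perfect ordering.

\section{Closing remarks}

Theorems \ref{thm1} and \ref{thm3} are one calculation. The form $q_i$ is always bounded below by a quadratic function of $b_i$, and it equals such a function when $\LG$ is closed under inversion. Decomposability plays no part in Theorems \ref{thm1} and \ref{thm2}; it serves only to identify $\Theta_G$ with $P_G$. The exact region of integrability for a general decomposable graph, which was asked for in \cite{KR}, is not determined here.

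\end{document}
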